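\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Powers of two consecutive terms of Lucas sequences]{On sums of powers of two consecutive terms of Lucas sequences: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an integer $r\ge 3$ and define $(U_n)_{n\ge 0}$ by $U_0=0$, $U_1=1$ and $U_{n+2}=rU_{n+1}+U_n$. We give a short elementary proof of the theorem of Ddamulira and Luca that $U_n^x+U_{n+1}^x=U_m$ holds in positive integers only if $x=2$. The proof needs no linear forms in logarithms, no primitive divisors and no computer search.
\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $r$, consider the Lucas sequence ${\bf U}:=(U_n)_{n\ge 0}$ which starts with $U_0=0$, $U_1=1$ and obeys the recurrence
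\[
U_{n+2}=rU_{n+1}+U_n .
\]
The choices $r=1$ and $r=2$ produce the Fibonacci and the Pell numbers. The classical identity
\begin{equation}\label{squares}
U_n^2+U_{n+1}^2=U_{2n+1}
\end{equation}
raises the question of which other exponents $x$ can occur in the equation
\begin{equation}\label{main}
U_n^x+U_{n+1}^x=U_m .
\end{equation}

The question was answered for $r=1$ by Luca and Oyono \cite{LO}, and for $r=2$ by Rihane, Faye, Luca and Togb\'e \cite{RFLT}. Ddamulira and Luca \cite{DL} treated all $r\ge 3$. Their argument combines linear forms in two and three logarithms, the Primitive Divisor Theorem, and continued fraction computations for more than $4\times 10^8$ values of $r$. Batte, Ddamulira, Kasozi and Luca \cite{BDKL} later found that the computations in \cite{DL} were affected by an incorrect statement of Mignotte's bound for three logarithms, and gave a corrected solution.

The purpose of this paper is to prove the result of \cite{DL,BDKL} by elementary means.

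\begin{theorem}\label{thm}
If $r,n,m,x$ are positive integers satisfying Eq.~\eqref{main} and $r\ge 3$, then $x=2$.
\end{theorem}

Congruences dispose of $n\le 2$ and of $(r,n)=(3,3)$. In all other cases we attach to a solution an integer $N$, which Eq.~\eqref{main} turns into a sum of three integrals of one explicit polynomial. The three terms have the same sign, so $N\ne 0$, and they are small, so $|N|<1$. Apart from standard identities for Lucas sequences, the only result we quote is Hanson's elementary bound for $\operatorname{lcm}(1,\dots,k)$. All numerical steps can be checked by hand.

Playing a small integral against a least common multiple is familiar from irrationality proofs such as that of Beukers \cite{Be79}. Our integral is of Hermite--Pad\'e type. It was suggested by the treatment of large powers by Beukers \cite{Be81} and Bennett \cite{Ben}, and by Amoroso, Masser and Zannier \cite{AMZ}. Related Pad\'e approximants have been used by O'Dorney \cite{OD} to describe the continued fraction of $(U_{n+1}/U_n)^k$. Three preparatory devices come from \cite{DL}: reducing Eq.~\eqref{main} modulo terms of ${\bf U}$, factoring $U_m-1$, and bounding $x$ from below through the positivity of $nx+1-m$. What we need of them is proved here.

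\section{Preliminary Results}

\subsection{The Lucas sequence}
From now on $r\ge 3$. The polynomial
\[
f(t):=t^2-rt-1
\]
has discriminant $\Delta:=r^2+4$ and roots $\alpha>r$ and $\beta=-1/\alpha$. The sequence ${\bf U}$ and its companion ${\bf V}$ are given, at all integer indices, by
\[
U_k=\frac{\alpha^k-\beta^k}{\sqrt{\Delta}},\qquad V_k=\alpha^k+\beta^k .
\]
These formulas yield $U_{-k}=(-1)^{k-1}U_k$ and the following standard identities, in which $X$ stands for either $U$ or $V$:
\begin{align}
X_{k+l}&=U_kX_{l+1}+U_{k-1}X_l,\label{add}\\
X_{k+2}&=(r^2+2)X_k-X_{k-2},\label{twostep}\\
U_kV_l&=U_{k+l}+(-1)^lU_{k-l},\label{prod}\\
U_k^2-U_{k-1}U_{k+1}&=(-1)^{k-1},\label{cassini}\\
U_{k+1}-\alpha U_k&=\beta^k.\label{approx}
\end{align}
For $k,l\ge 1$ we also have $U_k\mid U_{kl}$ and $rU_k\le U_{k+1}\le\alpha^k$. Modulo $r$, the term $U_k$ is $0$ for even $k$ and $1$ for odd $k$.

\begin{lemma}\label{two}
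Let $k$ be odd.
\begin{itemize}
\item[(i)] If $r$ is even, then $U_k$ and $V_k/r$ are odd integers.
\item[(ii)] If $r$ is odd, then $U_k$ and $V_k$ are odd when $3\nmid k$, while $2\,\|\,U_k$ and $4\,\|\,V_k$ when $3\mid k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $U_{\pm1}=1$, $V_{\pm1}=\pm r$ and Eq.~\eqref{twostep}. For odd $r$ we have $U_6=r(r^2+1)(r^2+3)\equiv 0$ and $U_5=r^4+3r^2+1\equiv 5\pmod 8$. Thus $X_{k+6}\equiv 5X_k\pmod 8$ by Eq.~\eqref{add}. This reduces (ii) to $k=\pm1$, where it is clear, and to $k=3$, where $U_3=r^2+1\equiv 2$ and $V_3=r(r^2+3)\equiv 4\pmod 8$.
\end{proof}

\subsection{Least common multiples}
We use the following estimate of Hanson \cite[Theorem 1]{Han}.

\begin{theorem}\label{hanson}
For every positive integer $k$, we have $\operatorname{lcm}(1,2,\dots,k)<3^k$.
\end{theorem}

\section{Proof of Theorem \ref{thm}}

Suppose that Eq.~\eqref{main} holds in positive integers with $r\ge 3$ and $x\ne 2$.

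\subsection{The parities of $m$ and $x$}

\begin{lemma}\label{parity}
The index $m$ is odd. If $n\ge 2$, then $x$ is even, and hence $x\ge 4$.
\end{lemma}

\begin{proof}
The left side of Eq.~\eqref{main} is $1$ modulo $r$, so $m$ is odd.

Let $n\ge 2$, let $h\ge 3$ be the odd member of $\{n,n+1\}$, and work modulo $U_h$. We have $U_{h+1}\equiv U_{h-1}$, so $U_{h-1}^2\equiv-1$ by Eq.~\eqref{cassini}. Eq.~\eqref{add} then gives $U_{l+2h}\equiv -U_l$ for all $l$. Hence $U_m\equiv\pm U_k$ for some odd $k$ with $1\le k\le h$.

If $x$ were odd, then $U_m\equiv U_{h-1}^x\equiv\pm U_{h-1}$, so $U_h$ would divide one of $U_{h-1}\pm U_k$. This fails for $k=h$ because $0<U_{h-1}<U_h$, and for $k\le h-2$ because $0<U_{h-1}\pm U_k<U_h$.
\end{proof}

\subsection{The cases $n\le 2$ and $(r,n)=(3,3)$}

Let $n\le 2$. As $m\ge 3$ is odd, we can write $m=2k+j$ with $k\ge 1$ and $j=2k\pm1$. By Eq.~\eqref{prod},
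\begin{equation}\label{factor}
U_m-1=U_{2k}V_j=U_kV_kV_j .
\end{equation}
Eq.~\eqref{main} and Lemma \ref{parity} give $U_m-1\equiv r^x\pmod{r^2+2}$. The number $r^2+2$ exceeds $2$ and is not a multiple of $4$, so it has an odd prime factor. This prime divides $U_4=r(r^2+2)$ but not $r$, and therefore not $U_m-1$. Thus $U_4\nmid U_{2k}$, and $k$ is odd.

If $n=1$, then $U_k$ divides $r^x$ and is coprime to $r$, so $k=1$. Now Eq.~\eqref{factor} reads $r^x=r^2$ or $r^x=r^2(r^2+3)$. The first is excluded by $x\neq 2$, and the second by $r^4<r^2(r^2+3)<r^5$.

If $n=2$ and $r$ is even, then $U_m-1=r^x+(r^2+1)^x-1\equiv xr^2\pmod{r^4}$, so $(U_m-1)/r^2$ is even. But it is odd by Eq.~\eqref{factor} and Lemma \ref{two}(i).

If $n=2$ and $r$ is odd, then $U_m-1\equiv r^x-1\pmod{16}$, so $8\mid U_m-1$. Since $k$ and $j$ are odd and coprime, Eq.~\eqref{factor} and Lemma \ref{two}(ii) force $3\mid k$ and $8\,\|\,U_m-1$. Then $U_3=r^2+1$ divides $U_m-1$, which means that $r^x\equiv1\pmod{r^2+1}$. Hence $4\mid x$. But now $16$ divides $r^x-1$, and so also $U_m-1$, a contradiction.

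Finally, for $(r,n)=(3,3)$ the equation is $10^x+33^x=U_m$. By Eq.~\eqref{twostep}, the sequence $U_1,U_3,U_5,\dots$ repeats the block
\[
1,10,7,16,16,7,10,1 \ \text{ modulo } 17,\qquad\text{and}\qquad 1,10,29,29,10,1\ \text{ modulo } 40 .
\]
If $4\mid x$, then $10^x+33^x\equiv 4^{x/4}+1\equiv 0,2,5$ or $14\pmod{17}$. If $x\equiv2\pmod 4$, then $x\ge 6$ and $10^x+33^x\equiv 9\pmod{40}$. Neither is possible.

\subsection{A lower bound for $x$}

We are left with $n\ge 4$, or $n=3$ and $r\ge4$. Put
\[
a:=U_n,\qquad b:=U_{n+1},\qquad c:=U_{n+2},\qquad \varepsilon:=\frac{\alpha^{-m}}{\sqrt\Delta}.
\]
Then $b\ge 72$. Since $m$ is odd and $\alpha^m>U_m>b^x$, we have
\begin{equation}\label{binet}
\frac{\alpha^m}{\sqrt\Delta}=a^x+b^x-\varepsilon,\qquad \frac{\beta^m}{\sqrt\Delta}=-\varepsilon,\qquad 0<\varepsilon<b^{-x}.
\end{equation}

\begin{lemma}\label{large}
We have $x\ge 78$.
\end{lemma}

\begin{proof}
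Eq.~\eqref{add} gives $U_{n+l+1}\ge bU_{l+1}$ for $l\ge0$. With Eq.~\eqref{squares}, this yields
\[
U_{nx+1}\ge b^{x-2}(a^2+b^2)>U_m .
\]
By Lemma \ref{parity}, it follows that $nx+1-m=2k$ for an integer $k\ge1$.

Put $\lambda:=\sqrt\Delta/\alpha=1+\alpha^{-2}$. Eq.~\eqref{binet} and the formula for $U_{n+1}$ can be written as
\[
\alpha^{m-1}/\lambda=b^x(1+\delta),\qquad b=\alpha^n(1+\eta)/\lambda,
\]
where $0<\delta<(a/b)^x\le 3^{-4}$ and $|\eta|=\alpha^{-2n-2}<(rb)^{-2}\le 216^{-2}$. Hence $\lambda^{x-1}\alpha^{-2k}=(1+\eta)^x(1+\delta)$. If the lemma fails, then $x\le 76$, and taking logarithms gives
\begin{equation}\label{logs}
-0.002<(x-1)\log\lambda-2k\log\alpha<0.015 .
\end{equation}
For $r\ge5$ this is false, since $(x-1)\log\lambda<75/25=3$ and $2\log\alpha>3.2$. For $r=3,4$, put $\mu:=2\log\alpha/\log\lambda$. The values are
\[
\begin{array}{c|ccc}
r&\log\alpha&\log\lambda&\mu\\ \hline
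3&1.194763\ldots&0.087711\ldots&27.243\ldots\\
4&1.443635\ldots&0.054230\ldots&53.240\ldots
\end{array}
\]
Dividing \eqref{logs} by $\log\lambda$ gives $-0.04<x-1-k\mu<0.3$. So $k\mu<76$, and the fractional part of $k\mu$ lies outside $[0.04,0.7]$. But the only candidates for $k\mu$ are $27.24\ldots$, $54.48\ldots$ and $53.24\ldots$, a contradiction.
\end{proof}

\subsection{A nonzero integer}

Let $d$ be the largest integer with $4d<x$ and $d\equiv x+1\pmod 4$, and put $e:=(x-1-d)/2$. Since $x$ is even, both $d$ and $e$ are odd. Moreover,
\begin{equation}\label{de}
x=2e+d+1,\qquad e\ge \tfrac32d,\qquad x\le 4d+16,\qquad d\ge 17,
\end{equation}
where the last inequality follows from the previous one and Lemma \ref{large}. Define
\[
g(t):=(at-b)(bt-c),\qquad W(t):=f(t)^e g(t)^d,\qquad L:=\operatorname{lcm}(1,2,\dots,x+d).
\]
Since $W$ has degree $x+d-1$, the polynomial $P(t):=L\int_0^tW(s)\,ds$ has integer coefficients. Put
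\[
N:=a^xP(b/a)+b^xP(c/b)-\frac{\alpha^mP(\alpha)-\beta^mP(\beta)}{\sqrt\Delta}.
\]

By Eq.~\eqref{cassini},
\begin{equation}\label{values}
f(b/a)=\frac{(-1)^n}{a^2},\qquad f(c/b)=-\frac{(-1)^n}{b^2},\qquad \left|\frac ba-\frac cb\right|=\frac1{ab}.
\end{equation}
So $\alpha$ lies between $b/a$ and $c/b$. Call the smaller of these fractions $u$ and the larger $v$, so that
\[
\beta<r<u<\alpha<v\le r+1/r .
\]
Let $I$ be the interval with endpoints $\alpha$ and $b/a$, and $J$ the one with endpoints $\alpha$ and $c/b$.

\begin{lemma}\label{lower}
The number $N$ is a nonzero integer, and
\begin{equation}\label{key}
1\le |N|\le La^x\int_I|W|+Lb^x\int_J|W|+L\varepsilon\int_\beta^u|W| .
\end{equation}
\end{lemma}

\begin{proof}
Since $x-1=2e+d$, the polynomials
\begin{align*}
a^{x-1}W(t/a)&=(t^2-rat-a^2)^e(t-b)^d(bt-ac)^d,\\
b^{x-1}W(t/b)&=(t^2-rbt-b^2)^e(at-b^2)^d(t-c)^d
\end{align*}
have integer coefficients and degree $x+d-1$. The first two terms of $N$ are $L$ times their integrals over $[0,b]$ and $[0,c]$, respectively, so they are integers. If $P(t)=\sum p_kt^k$, then the fraction in the last term of $N$ equals $\sum p_kU_{m+k}$. Thus $N\in\mathbb Z$.

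Substituting Eq.~\eqref{binet} into the definition of $N$ gives
\[
\frac NL=a^x\int_\alpha^{b/a}W+b^x\int_\alpha^{c/b}W+\varepsilon\int_\beta^\alpha W .
\]
As $d$ and $e$ are odd, $W$ is negative on $(\beta,u)$, positive on $(u,\alpha)$, and negative on $(\alpha,v)$. Let $(A,B):=(a^x,b^x)$ if $u=b/a$, and $(A,B):=(b^x,a^x)$ otherwise. Then
\[
-\frac NL=(A-\varepsilon)\int_u^\alpha|W|+B\int_\alpha^v|W|+\varepsilon\int_\beta^u|W| .
\]
All three terms are positive, so $N\ne0$ and \eqref{key} holds.
\end{proof}

\subsection{Bounding the three integrals}

We show that the right side of \eqref{key} is less than $1$. Put
\[
\ell:=v-\beta<r+2/r .
\]
For $p,q>0$, the maximum of $s^p(1-s)^q$ on $[0,1]$ is attained at $s=p/(p+q)$. In particular, for $0\le s\le 1$,
\begin{equation}\label{max}
s^{5/2}(1-s)\le\sqrt{\frac{5^5\cdot 2^2}{7^7}}<\frac18,\qquad s^{7/2}(1-s)^{3/2}\le\sqrt{\frac{7^7\cdot 3^3}{10^{10}}}<\frac1{21}.
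\end{equation}

\begin{lemma}\label{near}
We have $\displaystyle La^x\int_I|W|+Lb^x\int_J|W|<\frac23$.
\end{lemma}

\begin{proof}
For $t\in I$, write $t=s(b/a)+(1-s)(c/b)$ with $0\le s\le1$. By Eq.~\eqref{values}, we have $a|g(t)|=s(1-s)/b$. Since $f$ is a monic quadratic,
\[
f(t)=sf(b/a)+(1-s)f(c/b)-\frac{s(1-s)}{a^2b^2}.
\]
On $I$ we have $|f|=(-1)^nf$, and so
\[
|f(t)|\le\frac s{a^2}-\frac{1-s}{b^2}+\frac{s(1-s)}{a^2b^2}\le\frac s{a^2}.
\]
Using $e\ge 3d/2$ and \eqref{max}, we obtain
\[
a^{x-1}|W|=(a^2|f|)^e(a|g|)^d\le\left(\frac{s^{5/2}(1-s)}{b}\right)^d<(8b)^{-d}\qquad\text{on } I.
\]

By Eq.~\eqref{approx}, the lengths of $I$ and $J$ satisfy
\begin{equation}\label{lengths}
a|I|=\alpha^{-n}\le \frac1b,\qquad b|J|=\alpha^{-n-1}<\frac1{rb}.
\end{equation}
For $t\in J$ we have $|at-b|\le1/b$, $0<t-\beta\le\ell<r+1$ and $|t-\alpha|\,|bt-c|\le b|J|^2/4$. Multiplying these bounds gives
\[
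b^3|f(t)g(t)|\le\frac{(r+1)b^3|J|^2}{4}<\frac{r+1}{4r^2b}<\frac1{8b}.
\]
Also $b^2|f|\le1$ on $J$ by Eq.~\eqref{values}, because $f$ is monotonic there. Hence
\[
b^{x-1}|W|=(b^2|f|)^{e-d}(b^3|fg|)^d<(8b)^{-d}\qquad\text{on } J.
\]

Theorem \ref{hanson} and \eqref{de} give $L<3^{x+d}\le3^{16}\cdot243^d$. By \eqref{lengths}, and since $b\ge72$ and $d\ge17$, the sum in the lemma is at most
\[
L\,\frac{a|I|+b|J|}{(8b)^d}<3^{16}\cdot\frac4{3b}\left(\frac{243}{8b}\right)^d\le\frac{3^{16}}{54}\left(\frac34\right)^{51}.
\]
As $(3/4)^4<1/3$, this is less than $(3^4/54)(3/4)^3=81/128<2/3$.
\end{proof}

\begin{lemma}\label{far}
We have $\displaystyle L\varepsilon\int_\beta^u|W|<\frac13$.
\end{lemma}

\begin{proof}
We first check that $a\ell^5/b^3<7/81$. If $n=3$, then $r\ge4$, $a=r^2+1$ and $b=r(r^2+2)$, so
\[
\frac{a\ell^5}{b^3}<\frac{(r^2+1)(r^2+2)^2}{r^8}\le\frac{17\cdot18^2}{4^8}<\frac7{81}.
\]
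If $n\ge4$, then $a\le b/r$ and $b\ge r^4$, so $a\ell^5/b^3\le\ell^5/r^9<(11/9)^5/81<7/81$. In both cases we also have $b\ge U_4>r^2\ell$.

For $t\in[\beta,u]$, write $t=v-s\ell$ with $0\le s\le1$. Then $|f(t)|\le\ell^2s(1-s)$ and $|g(t)|\le ab\ell^2s^2$. Put $F:=9|f(t)|/b^2$ and $G:=9|g(t)|/b$. We have $F\le 9\ell^2/b^2<1$, and \eqref{max} gives
\[
F^{3/2}G\le\frac{243}{21}\cdot\frac{a\ell^5}{b^3}<1 .
\]
Since $L<3^{2e+2d+1}$, $\varepsilon<b^{-2e-d-1}$ and $e\ge3d/2$, it follows that
\[
L\varepsilon|W(t)|\le\frac3b\,F^eG^d\le\frac3b\,(F^{3/2}G)^d<\frac3b .
\]
The interval $[\beta,u]$ has length less than $\ell$, and $3\ell/b<3/r^2\le1/3$.
\end{proof}

Lemmas \ref{near} and \ref{far} contradict inequality \eqref{key}. This proves Theorem \ref{thm}. \qed

\end{document}
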